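\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{hyp}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\Ob}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Null controllability of time-dependent coupled heat equations under a Silverman--Meadows condition at a single point}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study systems of heat equations whose diffusion, coupling and control matrices are smooth functions of time. If the Silverman--Meadows matrix has full rank for one time and one value of the spectral parameter, we prove that null controllability is equivalent to the controllability of every Laplace eigenmode. In particular, the pointwise spectral Silverman--Meadows condition is sufficient, which answers a question of Agbo bidi, Liard and Lissy. Under that condition we obtain the optimal small-time cost $e^{C/T}$, and we also treat measurable control sets. When the rank is nowhere full, the equivalence can fail. We give a threshold criterion when the rank changes finitely many times, and show that in general null controllability depends on the control region.
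\end{abstract}

\section{Introduction}

A linear differential system with variable coefficients is controllable on an interval exactly when its Gramian is invertible \cite{KHN}. Silverman and Meadows \cite{SM} gave a sufficient condition that is easier to check: a matrix built from the derivatives of the coefficients should have full rank at one instant. A system of heat equations whose coefficients depend only on time splits into a sequence of such differential systems, one for each eigenvalue of the Laplacian. One would like to know when the controllability of all these modes implies null controllability by controls that are localized in space.

For constant coefficients it always does. This was proved in \cite{AK2} for diagonalizable diffusion matrices and by Lissy and Zuazua \cite{LZ} for coercive ones; see \cite{Olive} for controls in distinct subdomains. Chen and Le Balc'h \cite{CLB} recently extended the result to measurable space-time control sets, after the scalar case \cite{AEWZ} and a two-component case \cite{FWYZ}. For time-dependent coupling and control matrices and a common scalar elliptic operator, Ammar Khodja, Benabdallah, Dupaix and Gonz\'alez-Burgos \cite{AK1} showed that the Silverman--Meadows condition at one time is sufficient.

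The closest work is that of Agbo bidi, Liard and Lissy \cite{ALL}, where the diffusion matrix is also time-dependent and need not be diagonalizable. They prove null controllability when the rank condition holds for all eigenvalues, at a fixed order, throughout a common time interval. They show by an example that the condition at a single time does not imply this uniform one. They leave open whether it implies null controllability, both in general and for their example.

We answer both questions positively, as a consequence of a necessary and sufficient condition. As soon as the rank is full at a single time and for a single value of the spectral parameter, the system is null-controllable if and only if each mode is controllable. We also determine the order of the cost in small time. Finally, we ask whether the one remaining rank hypothesis can be removed, and show that it cannot. Without it, the exponential rate of the modal costs is decisive, outside a critical case, for systems whose rank changes finitely many times. For general smooth coefficients, no condition on the modes alone can be necessary and sufficient.

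Section~\ref{sec:main} contains the statements. The controllability criteria are proved in Section~\ref{sec:proof} and the cost estimate in Section~\ref{sec:cost}. Section~\ref{sec:deg} deals with systems whose rank is nowhere full.

\section{Criteria for the null controllability of coupled heat equations}

\subsection{Setting of the problem and main results}\label{sec:main}

Let $\Omega\subset\R^N$ be a smooth bounded domain and $T>0$. We consider
\begin{equation}\label{eq:sys}
\left\{\begin{array}{ll}
\partial_tY=D(t)\Delta Y+A(t)Y+B(t)W(x)U&\text{in }(0,T)\times\Omega,\\
Y=0&\text{on }(0,T)\times\partial\Omega,\\
Y(0)=Y^0\in L^2(\Omega)^n,&
\end{array}\right.
\end{equation}
with $U\in L^2((0,T)\times\Omega)^m$ and $W=\operatorname{diag}(\mathbf 1_{\omega_1},\dots,\mathbf 1_{\omega_m})$, where the $\omega_i\subset\Omega$ are nonempty open sets. Throughout, $A,D\in C^\infty([0,T];M_n(\R))$, $B\in C^\infty([0,T];M_{n,m}(\R))$, and for some $\alpha>0$,
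\[
\langle D(t)X,X\rangle\ge\alpha|X|^2,\qquad X\in\R^n,\ t\in[0,T].
\]
The system is then well posed in $L^2(\Omega)^n$; see \cite[Section 2.1]{ALL}. All intervals below have positive length. For a closed interval $I\subset[0,T]$, the \emph{cost} $\mathcal C(I)\in[0,\infty]$ is the least constant such that every state $Y^0$ at time $\inf I$ can be steered to zero at time $\sup I$ with $\|U\|_{L^2}\le\mathcal C(I)\|Y^0\|_{L^2}$.

Let $(e_k)_{k\ge1}$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Put $A_\lambda=A-\lambda D$. The \emph{$k$-th mode} is the control system
\[
\dot y=A_{\lambda_k}(t)y+B(t)u,\qquad t\in[0,T].
\]
We write $\kappa_k$ for its null-control cost in $L^2(0,T)$, which is finite if and only if the mode is controllable. As in \cite{ALL}, set
\[
B_0^\lambda=B,\qquad B_i^\lambda=\dot B_{i-1}^\lambda-A_\lambda B_{i-1}^\lambda,\qquad
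\K_{\lambda,p}=[B_0^\lambda,\dots,B_p^\lambda].
\]
The matrix $B_i^\lambda$ is a polynomial of degree at most $i$ in $\lambda$, with coefficients that are smooth in $t$. We define
\[
\rho(\lambda,t)=\max_{p\in\N}\operatorname{rank}\K_{\lambda,p}(t),\qquad
\bar\rho(t)=\max_{\lambda\in\R}\rho(\lambda,t).
\]
The \emph{pointwise condition} holds at a time $\bar t$ if $\rho(\lambda_k,\bar t)=n$ for every $k\ge1$. Our main hypothesis is weaker.

\begin{hyp}[Rank condition at a single point]\label{hyp:one}
There is a pair $(\lambda,t)\in\R\times[0,T]$ such that $\rho(\lambda,t)=n$.
\end{hyp}

\begin{thrm}\label{th:main}
Under Assumption~\ref{hyp:one}, the following are equivalent:
\begin{enumerate}
\item[(i)] System~\eqref{eq:sys} is null-controllable at time $T$;
\item[(ii)] System~\eqref{eq:sys} is approximately controllable at time $T$;
\item[(iii)] every mode is controllable on $[0,T]$.
\end{enumerate}
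Moreover, at most finitely many modes can fail to be controllable. The equivalence of (ii) and (iii) does not require Assumption~\ref{hyp:one}.
\end{thrm}

By the Silverman--Meadows theorem, \eqref{eq:sys} is therefore null-controllable whenever for each $k$ there is a time $t_k$ with $\rho(\lambda_k,t_k)=n$. In comparison, \cite[Theorem 2.2]{ALL} requires an order $p$ and an interval $[a,b]$ such that $\operatorname{rank}\K_{\lambda_k,p}(t)=n$ for all $k$ and all $t\in[a,b]$. Taking $t_k=\bar t$ settles the questions of \cite[Remarks 2.3 and 2.10]{ALL}. In that case we can say more.

\begin{thrm}\label{th:cost}
Suppose that the pointwise condition holds at $\bar t\in[0,T]$. There is $C>0$ such that
\[
\mathcal C(I)\le Ce^{C/|I|}
\]
for every closed interval $I\subset[0,T]$ containing $\bar t$. If $\omega_1\cup\dots\cup\omega_m$ is not dense in $\Omega$, then also $\mathcal C(I)\ge ce^{c/|I|}$ for some $c>0$ independent of $I$.
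\end{thrm}

\begin{thrm}\label{th:meas}
Let $\mathcal D\subset(0,T)\times\Omega$ be measurable, with sections $\mathcal D_t\subset\Omega$. Suppose that the pointwise condition holds, and $|\mathcal D_t|>0$, for all $t$ in a set of positive measure. Then \eqref{eq:sys}, with $W$ replaced by $\mathbf 1_{\mathcal D}I_m$, is null-controllable at time $T$ with controls in $L^\infty$.
\end{thrm}

\begin{crllr}\label{cor:total}
System~\eqref{eq:sys} is null-controllable on every subinterval of $[0,T]$ if and only if the pointwise condition holds on a dense set of times.
\end{crllr}

For constant coefficients, Theorem~\ref{th:meas} is the result of \cite{CLB} in a smooth domain. Corollary~\ref{cor:total} extends to general diffusion matrices a characterization from \cite{AK1}.

The last two theorems concern systems that need not satisfy Assumption~\ref{hyp:one}. When all modes are controllable, set
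\[
\tau=\limsup_{k\to\infty}\frac{\log\kappa_k}{\lambda_k}.
\]

\begin{thrm}\label{th:tau}
Suppose that all modes are controllable, and that $\bar\rho$ is locally constant outside a finite subset of $[0,T]$. If $\tau<0$, then \eqref{eq:sys} is null-controllable at time $T$ for every choice of the $\omega_i$. If $\tau>0$, it is null-controllable for no such choice.
\end{thrm}

The hypothesis on $\bar\rho$ holds, for instance, if the coefficients are analytic outside a finite set of times. We do not decide the critical case $\tau=0$.

\begin{thrm}\label{th:ex}
Let $T=3$, $n=2$, $m=1$ and
\begin{equation}\label{eq:model}
D=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad
A=\begin{pmatrix}0&0\\ \gamma(t)&0\end{pmatrix},\qquad
B=\begin{pmatrix}\beta(t)\\0\end{pmatrix}.
\end{equation}
\begin{enumerate}
\item[(i)] There are smooth $\beta,\gamma$ such that, for every $\Omega$, all modes are controllable but \eqref{eq:sys} is not null-controllable, even with $\omega_1=\Omega$.
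\item[(ii)] Let $\Omega=(0,\pi)$. There are smooth $\beta,\gamma$ such that all modes are controllable, $\tau\le-1/2$, and \eqref{eq:sys} is null-controllable for $\omega_1=\Omega$, but for no $\omega_1$ that is not dense in $\Omega$.
\end{enumerate}
\end{thrm}

Thus Assumption~\ref{hyp:one} cannot be dropped from Theorem~\ref{th:main}, nor the hypothesis on $\bar\rho$ from Theorem~\ref{th:tau}. Part (ii) also rules out any characterization of null controllability, valid for all smooth coefficients, that does not involve the control region. Minimal times and geometric conditions were known to occur for couplings that depend on space \cite{AK3}; here the coefficients depend on time only.

\begin{rmrk}
Like \cite{ALL}, we use Miller's form \cite{Miller} of the Lebeau--Robbiano method \cite{LR}; see \cite{PW,AEWZ} for measurable time sets and \cite{BGST} for non-autonomous problems. There are three further ingredients. First, full rank at one time persists quantitatively on a large part of any adjacent window of length $h$, for each eigenvalue up to $h^{-3}$. Second, we apply the method modulo the unobservable solutions, so that it also works where the rank is deficient. Third, we prove a spectral inequality that tolerates finitely many bands of arbitrarily high frequency. Taylor expansions and Remez-type inequalities are combined, for constant coefficients, in \cite{CLB}; Step 2 of Lemma~\ref{lem:mode} is of the same kind.
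\end{rmrk}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:meas}}\label{sec:proof}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Unless indicated, constants do not depend on $k$, $\lambda$, $h$, $\eps$ or the solution.

Let $\mathcal Z_\lambda$ be the $n$-dimensional space of solutions of $\dot z=-A_\lambda^*(t)z$ on $[0,T]$. The solutions of the adjoint Dirichlet problem $-\partial_t\varphi=D^*\Delta\varphi+A^*\varphi$ are the sums $\varphi=\sum_k\varphi_k(t)e_k$ with $\varphi_k\in\mathcal Z_{\lambda_k}$. We put
\[
\psi=B^*\varphi,\qquad \psi_k=B^*\varphi_k,\qquad
\Ob(I)=\|W\psi\|_{L^2(I\times\Omega)},\qquad \Ob=\Ob([0,T]).
\]
By duality \cite[Section 2.3]{Coron}, $\mathcal C(I)$ is the best constant in
\begin{equation}\label{eq:obs}
\|\varphi(\inf I)\|\le\mathcal C(I)\,\Ob(I),
\end{equation}
and approximate controllability means that $\Ob=0$ implies $\varphi=0$. Likewise, $\kappa_k$ is the best constant in $|z(0)|\le\kappa_k\|B^*z\|_{L^2(0,T)}$ for $z\in\mathcal Z_{\lambda_k}$. By density, we may assume that $\varphi$ has finitely many nonzero modes when proving observability inequalities.

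Let $\Pi_\xi$ be the orthogonal projection onto the span of the $e_k$ with $\sqrt{\lambda_k}\le\xi$. We use the spectral inequality \cite{JL,LeZu}: for every nonempty open set $\omega\subset\Omega$,
\begin{equation}\label{eq:LR}
\|\Pi_\xi f\|\le Ce^{C\xi}\|\Pi_\xi f\|_{L^2(\omega)},\qquad \xi>0.
\end{equation}
We also use the Remez inequality \cite[Section 5.1]{BE}: if $q$ is a real polynomial of degree at most $s$ and $F$ is a subset of positive measure of an interval $I$, then
\begin{equation}\label{eq:remez}
\sup_I|q|\le(4|I|/|F|)^s\sup_F|q|.
\end{equation}

For an interval $J\subset[0,T]$ and $z\in\mathcal Z_\lambda$, define
\begin{gather*}
\U_\lambda(J)=\{w\in\mathcal Z_\lambda:\ B^*w=0\text{ on }J\},\qquad r_\lambda(J)=n-\dim\U_\lambda(J),\\
[z]_J(t)=\min_{w\in\U_\lambda(J)}|z(t)-w(t)|,\qquad t\in[0,T].
\end{gather*}
Thus $r_\lambda(J)$ is the rank of the Gramian on $J$, and $[z]_J=|z|$ when $r_\lambda(J)=n$. Let $\lambda\ge0$. Applying Gronwall's lemma to $z-w$, and using the coercivity of $D$ for the first estimate, we get
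\begin{align}
[z]_J(s)&\le Ce^{-\alpha\lambda(t-s)}[z]_J(t),&&0\le s\le t\le T,\label{eq:diss}\\
[z]_J(s)&\le e^{C(1+\lambda)|t-s|}[z]_J(t),&&s,t\in[0,T].\label{eq:growth}
\end{align}
By induction, $(B^*z)^{(i)}=(B_i^\lambda)^*z$. Hence $\K_{\lambda,p}(t)^*w(t)=0$ for $w\in\U_\lambda(J)$ and $t\in J$. It follows that
\begin{equation}\label{eq:deriv}
\rho(\lambda,t)\le r_\lambda(J),\qquad |(B^*z)^{(i)}(t)|\le C_i(1+\lambda)^i[z]_J(t),\qquad t\in J.
\end{equation}
None of these constants depends on $J$.

Let $P_{p,r}(\lambda,t)$ be the sum of the squares of the $r\times r$ minors of $\K_{\lambda,p}(t)$, with $P_{p,0}=1$. This is a polynomial of degree at most $2pn$ in $\lambda$, with smooth coefficients, and it is nondecreasing in $p$. We call a closed interval $J$ \emph{regular} if, for every $k$, the function $\rho(\lambda_k,\cdot)$ is constant on $J$.

In the first lemma, parts (i) and (iii) adapt arguments of \cite[Lemmas 2.5 and 2.9]{ALL} to an arbitrary rank, and part (ii) is classical.

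\begin{lmm}\label{lem:rank}
\begin{enumerate}
\item[(i)] Fix $t\in[0,T]$. Then $\rho(\lambda,t)=\bar\rho(t)$ for all but finitely many $\lambda$. There are $p\in\N$ and $c_0>0$ such that $P_{p,\rho(\lambda_k,t)}(\lambda_k,t)\ge c_0$ for all $k$.
\item[(ii)] If $\rho(\lambda,\cdot)=r$ on an interval $J$, then $r_\lambda(J)=r$.
\item[(iii)] Every interval $I\subset[0,T]$ contains a regular interval $J$ such that $r_{\lambda_k}(J)=\max_I\bar\rho$ for all large $k$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) For some $p$, the nonnegative polynomial $P_{p,\bar\rho(t)}(\cdot,t)$ is nonzero. It has finitely many zeros and is bounded below by a positive constant for large $\lambda$. Increasing $p$ takes care of the finitely many remaining $k$.

(ii) Let $\Phi$ be a fundamental matrix of $\dot z=-A_\lambda^*z$, so that $(\Phi^*B)^{(i)}=\Phi^*B_i^\lambda$. For $t\in J$, the columns of all these derivatives span a space $V(t)$ of dimension $r$. Choose $r$ of these columns that form a basis at a given time, and arrange them in a matrix $v(t)$. They remain a basis of $V(t)$ at nearby times of $J$. The columns of $\dot v(t)$ lie in $V(t)$, so $\dot v=vH$ for a continuous matrix $H$. The range of $v$ is therefore locally constant, and $V$ is constant on $J$. Finally, $\Phi\zeta\in\U_\lambda(J)$ if and only if $\zeta\perp V$.

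(iii) Let $r=\max_I\bar\rho$. Choose $p$ such that $P_{p,r}=\sum_s\pi_s(t)\lambda^s$ does not vanish identically on $\R\times I$, and let $d$ be the largest index with $\pi_d\not\equiv0$ on $I$. Take a compact interval $J\subset I$ on which $\pi_d$ has no zero. For all large $k$ we have $P_{p,r}(\lambda_k,\cdot)>0$ on $J$, and so $\rho(\lambda_k,\cdot)=r$ there. For each remaining $k$, the integer-valued function $\rho(\lambda_k,\cdot)$ is lower semicontinuous, hence equal to its maximum over $J$ on a subinterval. After shrinking $J$ finitely many times it is regular, and (ii) applies.
\end{proof}

The next lemma observes a single mode, using information on the rank at only one time.

\begin{lmm}\label{lem:mode}
For $p\in\N$ and $c_0>0$, there are $h_0\in(0,1/2)$ and $M>0$ with the following property. Let $I\subset J\subset[0,T]$ be intervals with $|I|=h\le h_0$, and let $0\le\lambda\le h^{-3}$. Suppose that $P_{p,r_\lambda(J)}(\lambda,t_0)\ge c_0$ for some $t_0\in I$. Then, for every measurable $F\subset I$ with $|F|\ge h/4$ and every $z\in\mathcal Z_\lambda$,
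\[
[z]_J(\inf F)\le h^{-M}\int_F|B^*z|\,dt.
\]
\end{lmm}

\begin{proof}
Write $r=r_\lambda(J)$, $P=P_{p,r}(\lambda,\cdot)$, $\K=\K_{\lambda,p}$ and $[z]=[z]_J$. We may assume $r\ge1$.

\emph{Step 1: the rank persists on a large subset of $F$.} Let $Q$ be the Taylor polynomial of $P$ at $t_0$ of degree $s=6pn$. On $I$,
\[
|P-Q|\le C(1+\lambda)^{2pn}h^{s+1}\le Ch.
\]
Put $c_1=32^{-s}c_0/4$. If $|Q|<2c_1$ on a subset of $I$ of measure at least $h/8$, then \eqref{eq:remez} gives $|Q(t_0)|\le c_0/2$, a contradiction. So, for $h_0$ small, $P\ge c_1$ on a set $F_1\subset F$ with $|F_1|\ge h/8$.

Let $t\in F_1$. By \eqref{eq:deriv}, $\K(t)$ has rank exactly $r$, and $\ker\K(t)^*=\{w(t):w\in\U_\lambda(J)\}$. By the Cauchy--Binet formula, the product of the $r$ nonzero singular values of $\K(t)$ is $P(t)^{1/2}$. Each of them is at most $Ch^{-3p}$. Therefore
\begin{equation}\label{eq:sing}
[z](t)\le Ch^{-3pn}|\K(t)^*z(t)|,\qquad t\in F_1.
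\end{equation}

\emph{Step 2: recovering the derivatives of the output.} Let $L=3pn+3p+4$. Divide $I$ into intervals of equal length $\ell\in[h^L/2,h^L]$. One of them, $I'$, satisfies $|F_1\cap I'|\ge\ell/8$. Fix $t\in F_1\cap I'$ and let $q$ be the Taylor polynomial of $B^*z$ at $t$ of degree $p$. Since $(1+\lambda)\ell\le2$, \eqref{eq:growth} and \eqref{eq:deriv} give
\[
|B^*z-q|\le C\ell^{p+1}h^{-3(p+1)}[z](t)\qquad\text{on }I'.
\]
Set $X=\int_F|B^*z|$. By Chebyshev's inequality, $|B^*z|\le16X/\ell$ on a subset of $I'$ of measure at least $\ell/16$. Applying \eqref{eq:remez} to each component of $q$, we obtain
\[
\sup_{I'}|q|\le C\ell^{-1}X+C\ell^{p+1}h^{-3(p+1)}[z](t).
\]
By scaling and the equivalence of norms on polynomials of degree at most $p$,
\[
|\K(t)^*z(t)|\le\sum_{i=0}^p|q^{(i)}(t)|\le C\ell^{-p}\sup_{I'}|q|.
\]
Together with \eqref{eq:sing} and the choice of $L$, this yields
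\[
[z](t)\le Ch^{-3pn}\ell^{-p-1}X+Ch\,[z](t).
\]
The last term is absorbed if $h_0$ is small. Since $\inf F\le t$, \eqref{eq:diss} concludes the proof.
\end{proof}

We now carry out the Lebeau--Robbiano iteration for the seminorms $[\,\cdot\,]_J$. For $\G\subset\N^*$, let $\varphi^\G$ and $\psi^\G$ denote the sums of the modes with index in $\G$.

\begin{lmm}\label{lem:LR}
For $p\in\N$ and $c_0,C_0>0$, there are $\eps_0\in(0,1)$ and $K>0$ with the following property. Let $J\subset[0,T]$ be an interval containing $[b-\eps,b]$, where $0<\eps\le\eps_0$. Let $\G\subset\N^*$, let $E\subset[b-\eps,b]$ be measurable, and let $g\ge0$ be a measurable function on $E$. Suppose that
\begin{enumerate}
\item[(a)] $P_{p,r_{\lambda_k}(J)}(\lambda_k,b)\ge c_0$ for every $k\in\G$;
\item[(b)] $|E\cap(b-h,b-h/2)|\ge h/4$ for every $h\in(0,\eps]$;
\item[(c)] $\|\Pi_\xi\psi^\G(t)\|\le C_0e^{C_0\xi}\big(g(t)+\|(1-\Pi_\xi)\psi^\G(t)\|\big)$ for all $\xi>0$ and $t\in E$.
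\end{enumerate}
Then
\[
\Big(\sum_{k\in\G}[\varphi_k]_J(b-\eps)^2\Big)^{1/2}\le e^{K/\eps}\int_Eg\,dt.
\]
\end{lmm}

\begin{proof}
Choose $L\ge1$ so large that $K:=C_0L+1$ satisfies $\alpha L^2\ge16K$, and take $\eps_0\le\min(h_0,L^{-2})$. For $0<h\le\eps$, set
\[
\xi=L/h,\qquad F_h=E\cap(b-h,b-h/2).
\]
Let $\mathcal N(t)^2=\sum_{k\in\G}[\varphi_k]_J(t)^2$. Split it as $\mathcal N_\le^2+\mathcal N_>^2$, according to whether $\sqrt{\lambda_k}\le\xi$ or not.

Since $\xi^2\le h^{-3}$, Lemma~\ref{lem:mode} applies to each low mode with $I=[b-h,b]$ and $t_0=b$. By \eqref{eq:diss} and Minkowski's inequality,
\[
\mathcal N_\le(b-h)\le Ch^{-M}\int_{F_h}\|\Pi_\xi\psi^\G(t)\|\,dt.
\]
For $t\in[b-h,b-h/2]$, \eqref{eq:deriv} and \eqref{eq:diss} give
\[
\|(1-\Pi_\xi)\psi^\G(t)\|+\mathcal N_>(t)\le Ce^{-\alpha\xi^2h/4}\mathcal N(b-h/4)\le Ce^{-4K/h}\mathcal N(b-h/4).
\]
Using (c), we deduce
\[
\mathcal N(b-h)\le Ch^{-M}e^{C_0L/h}\Big(\int_{F_h}g+e^{-4K/h}\mathcal N(b-h/4)\Big).
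\]
Decrease $\eps_0$ so that $Ch^{-M}\le e^{1/h}$ for $h\le\eps_0$. Then
\[
e^{-K/h}\mathcal N(b-h)-e^{-4K/h}\mathcal N(b-h/4)\le\int_{F_h}g.
\]
Sum this inequality over $h=4^{-j}\eps$, $j\ge0$. The sets $F_h$ are disjoint and $\mathcal N$ is bounded, so the result follows.
\end{proof}

Condition (b) is trivial for $E=[b-\eps,b]$. Condition (c) holds for $\G=\N^*$ and $g(t)=\|W\psi(t)\|$, as one sees by applying \eqref{eq:LR} on $\omega_i$ to the $i$-th component of $\psi(t)$. This leads to the following lemma, which needs no rank hypothesis.

\begin{lmm}\label{lem:loc}
\begin{enumerate}
\item[(i)] If $J=[a,b]$ is regular, then $\sum_k[\varphi_k]_J(t)^2\le C_J\Ob^2$ for all $t\in[0,a]$.
\item[(ii)] For each $k$, there is $C_k$ such that $\|\psi_k\|_{L^2(0,T)}\le C_k\Ob$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) By Lemma~\ref{lem:rank}(ii), $r_{\lambda_k}(J)=\rho(\lambda_k,b)$ for all $k$. So Lemma~\ref{lem:rank}(i) gives condition (a) with $\G=\N^*$. Apply Lemma~\ref{lem:LR} with $\eps=\min(\eps_0,b-a)$, and then \eqref{eq:diss}.

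(ii) The union of the regular intervals is dense, by Lemma~\ref{lem:rank}(iii). Hence the intersection of the spaces $\U_{\lambda_k}(J)$ over all regular $J$ is $\U_{\lambda_k}([0,T])$. As the dimension is finite, finitely many regular intervals $J_1,\dots,J_q$ give the same intersection. The seminorms $\|B^*z\|_{L^2(0,T)}$ and $\sum_i[z]_{J_i}(0)$ on $\mathcal Z_{\lambda_k}$ then have the same kernel, so they are equivalent. The claim follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If the $k$-th mode is not controllable, there is a nonzero $z\in\U_{\lambda_k}([0,T])$. Then $\varphi=ze_k$ satisfies $\Ob=0$ and $\varphi(0)\ne0$, so (i) and (ii) both fail.

Conversely, assume (iii). Lemma~\ref{lem:loc}(ii) gives
\begin{equation}\label{eq:low}
|\varphi_k(0)|\le\kappa_kC_k\Ob,\qquad k\ge1.
\end{equation}
By density this holds for all adjoint solutions, which proves (ii).

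Under Assumption~\ref{hyp:one}, Lemma~\ref{lem:rank}(iii) with $I=[0,T]$ provides a regular interval $J$ and an index $k_0$ such that $r_{\lambda_k}(J)=n$ for $k\ge k_0$. These modes are controllable whether or not (iii) holds, and Lemma~\ref{lem:loc}(i) gives
\[
\sum_{k\ge k_0}|\varphi_k(0)|^2\le C\Ob^2.
\]
Adding the squares of \eqref{eq:low} for $k<k_0$, we obtain $\|\varphi(0)\|\le C\Ob$, which is (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
If the pointwise condition holds on a dense set, then \eqref{eq:deriv} and Theorem~\ref{th:main} give null controllability on each subinterval. Conversely, null controllability on a regular interval $J$ forces $r_{\lambda_k}(J)=n$ for all $k$. By Lemma~\ref{lem:rank}(ii), the pointwise condition then holds throughout $J$. Such intervals have a dense union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:meas}]
Cover $\Omega$ by countably many balls $\mathbb B(x,R)$ with $R\le1$ and $\mathbb B(x,4R)\subset\Omega$. For one of these balls, say $\mathbb B$, there are $\mu>0$ and a set $E_0$ of positive measure such that, for $t\in E_0$, the pointwise condition holds and $|\mathcal D_t\cap\mathbb B|\ge\mu$. By \cite[Theorem 5]{AEWZ},
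\[
\|\Pi_\xi f\|\le Ce^{C\xi}\|\Pi_\xi f\|_{L^1(\omega)}
\]
for every measurable $\omega\subset\mathbb B$ with $|\omega|=\mu$, where $C$ depends only on $\Omega$, $\mathbb B$ and $\mu$. Hence condition (c) of Lemma~\ref{lem:LR} holds on $E_0$, with $\G=\N^*$ and $g(t)=\|\psi(t)\|_{L^1(\mathcal D_t)}$.

Let $b\in E_0$ be a density point of $E_0$. For small $\eps$, condition (b) holds with $E=E_0\cap[b-\eps,b]$. Take $J=[0,T]$, so that $r_{\lambda_k}(J)=n$ for all $k$. Condition (a) follows from Lemma~\ref{lem:rank}(i). Lemma~\ref{lem:LR} and \eqref{eq:diss} now give $\|\varphi(0)\|\le C\|\psi\|_{L^1(\mathcal D)}$. By the Hahn--Banach theorem, this yields null controls in $L^\infty(\mathcal D)^m$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cost}}\label{sec:cost}

If $I$ ends at $\bar t$, the upper bound follows directly from Lemma~\ref{lem:LR}. If $I$ starts at $\bar t$, the rank condition may fail at the other endpoint for some high modes. These will lie in a bounded number of frequency bands, which the next lemma allows us to ignore.

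\begin{lmm}\label{lem:bands}
Let $\omega\subset\Omega$ be a nonempty open set and $d\in\N$. There are $\theta\in(0,1/4)$ and $C>0$ with the following property. Let $\xi>0$ and $\xi_1,\dots,\xi_d\ge0$, and let $f$ be a linear combination of eigenfunctions $e_k$, each of which satisfies $\sqrt{\lambda_k}\le\xi$ or $|\sqrt{\lambda_k}-\xi_i|\le\theta\xi_i$ for some $i$. Then
\[
\|\Pi_\xi f\|\le Ce^{C\xi}\|f\|_{L^2(\omega)}.
\]
\end{lmm}

\begin{proof}
We argue by induction on $d$, for all $\omega$ at once. The case $d=0$ is \eqref{eq:LR}. Let $d\ge1$, and choose a ball $\omega'$ and $\delta>0$ such that the closed $\delta$-neighbourhood of $\omega'$ lies in $\omega$. Let $\theta',C'$ be the constants for $\omega'$ and $d-1$. Fix $\theta\le\theta'$ so small that
\[
(\pi\theta/2)^{2\delta/\pi}\le e^{-2C'}.
\]
Put $\xi'=\max(\xi,2\xi_1)$. The first band lies below $\xi'$, so the induction hypothesis gives
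\begin{equation}\label{eq:crude}
\|\Pi_{\xi'}f\|\le C'e^{C'\xi'}\|f\|_{L^2(\omega)}.
\end{equation}
This proves the claim if $\xi_1\le2\xi$.

Suppose that $\xi_1>2\xi$. Write $f=f_0+f_1+f_2$, where $f_0=\Pi_\xi f$ and $f_1$ is the part of $f$ in the first band. Define
\[
s=\frac{\pi}{2\xi_1},\qquad q=\lfloor\delta/s\rfloor,\qquad H=\big(\cos(s\sqrt{-\Delta})\big)^q.
\]
The operator $H$ is a contraction, and it is a convex combination of the operators $\cos(js\sqrt{-\Delta})$ with $0\le j\le q$. Waves propagate at speed one and $qs\le\delta$. Hence $Hf=H(\mathbf 1_\omega f)$ on $\omega'$, and
\[
\|Hf\|_{L^2(\omega')}\le\|f\|_{L^2(\omega)}.
\]
On the first band, $|\cos(s\sqrt{\lambda_k})|\le\pi\theta/2$. Since $q\ge2\delta\xi_1/\pi-1$, the choice of $\theta$ and \eqref{eq:crude} give
\[
\|Hf_1\|\le\frac{2}{\pi\theta}\,e^{-2C'\xi_1}\|f_1\|\le C\|f\|_{L^2(\omega)}.
\]
For $\sqrt{\lambda_k}\le\xi$ we have $s\sqrt{\lambda_k}\le\pi/4$, and $\cos x\ge e^{-x}$ on $[0,\pi/4]$. Thus $\|Hf_0\|\ge e^{-\delta\xi}\|f_0\|$. Finally, the induction hypothesis applies to $H(f_0+f_2)=Hf-Hf_1$, and it yields
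\[
e^{-\delta\xi}\|f_0\|\le C'e^{C'\xi}\big(\|Hf\|_{L^2(\omega')}+\|Hf_1\|\big)\le Ce^{C'\xi}\|f\|_{L^2(\omega)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cost}]
Take $J=[0,T]$, so that $[\varphi_k]_J=|\varphi_k|$ for all $k$. By Lemma~\ref{lem:rank}(i), there are $p$ and $c_0$ such that $P=P_{p,n}$ satisfies $P(\lambda_k,\bar t)\ge c_0$ for all $k$. By \eqref{eq:diss}, it suffices to prove the upper bound for $I=[\bar t-\eps,\bar t]$ and for $I=[\bar t,\bar t+\eps]$, with $\eps$ small. The first case is Lemma~\ref{lem:LR} with $b=\bar t$. So let $I=[\bar t,b]$ with $b=\bar t+\eps$, and put $g(t)=\|W\psi(t)\|$.

\emph{Step 1: the modes outside the bands.} For small $\eps$ we have $P(\lambda_1,b)\ge c_0/2$. Thus $\xi\mapsto P(\xi^2,b)$ is a nonzero polynomial of degree at most $d=4pn$. Choose $\theta$ such that Lemma~\ref{lem:bands} holds for this $d$ and for each $\omega_i$. Let $S$ be the set of those $k$ for which
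\[
\big|\sqrt{\lambda_k}-|\zeta|\big|\le\theta|\zeta|
\]
for some complex root $\zeta$ of this polynomial, and let $\G=\N^*\setminus S$. For $k\in\G$ and every root $\zeta$,
\[
|\sqrt{\lambda_k}-\zeta|\ge\frac\theta3\big(\sqrt{\lambda_k}+|\zeta|\big)\ge\frac\theta3|\sqrt{\lambda_1}-\zeta|.
\]
Hence $P(\lambda_k,b)\ge(\theta/3)^dc_0/2$ for $k\in\G$. This is condition (a), with a constant independent of $\eps$.

Next, apply Lemma~\ref{lem:bands} to each component of $\Pi_\xi\psi^\G+\psi^S=\psi-(1-\Pi_\xi)\psi^\G$. This gives condition (c), again with a constant independent of $\eps$. Lemma~\ref{lem:LR} on $[b-\eps/2,b]$ and \eqref{eq:diss} now yield
\begin{equation}\label{eq:good}
\|\varphi^\G(t)\|\le Ce^{2K/\eps}\Ob(I),\qquad t\in[\bar t,\bar t+\eps/2].
\end{equation}

\emph{Step 2: the modes in the bands.} Let $k\in S$. Lemma~\ref{lem:bands}, applied to the components of $\psi^S$ with $\xi=\sqrt{\lambda_k}$, gives
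\[
|\psi_k(t)|\le Ce^{C_1\sqrt{\lambda_k}}\|W\psi^S(t)\|\le Ce^{C_1\sqrt{\lambda_k}}\big(g(t)+\|\varphi^\G(t)\|\big).
\]
Set $h=\min(\eps/2,\lambda_k^{-1/3})$. We use Lemma~\ref{lem:mode} on $[\bar t,\bar t+h]$, with $t_0=\bar t$ and $F=[\bar t+h/2,\bar t+h]$. Combined with \eqref{eq:diss} and \eqref{eq:good}, it gives
\[
|\varphi_k(\bar t)|\le Ch^{-M}e^{C_1\sqrt{\lambda_k}-\alpha\lambda_kh/2}\,e^{2K/\eps}\Ob(I).
\]
The quantity $h^{-M}e^{(C_1+1)\sqrt{\lambda_k}-\alpha\lambda_kh/2}$ is at most $Ce^{C/\eps}$ if $h=\eps/2$, and at most $C$ if $h=\lambda_k^{-1/3}$. Therefore
\[
|\varphi_k(\bar t)|\le Ce^{C/\eps}e^{-\sqrt{\lambda_k}}\Ob(I).
\]
By Weyl's law, $\sum_ke^{-2\sqrt{\lambda_k}}<\infty$. Together with \eqref{eq:good}, this proves the upper bound.

\emph{Step 3: the lower bound.} We use the classical Davies--Gaffney argument; see \cite{Miller04} for the scalar lower bound. Fix a nonzero $f\in L^2(\Omega)^n$ supported at distance $\delta>0$ from $\omega=\bigcup_i\omega_i$, and put $\phi(x)=\operatorname{dist}(x,\operatorname{supp}f)$. Let $I=[t_1,t_2]$, and let $\varphi$ be the adjoint solution with $\varphi(t_2)=f$. For $\mu>0$, integration by parts, coercivity and Young's inequality give
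\[
-\frac{d}{dt}\|e^{\mu\phi}\varphi\|^2\le C(1+\mu^2)\|e^{\mu\phi}\varphi\|^2.
\]
Hence $\|\varphi(t)\|_{L^2(\omega)}\le Ce^{C\mu^2(t_2-t)-\mu\delta}\|f\|$. Optimizing in $\mu$, we get
\begin{equation}\label{eq:gauss}
\|\varphi(t)\|_{L^2(\omega)}\le Ce^{-c/(t_2-t)}\|f\|,\qquad t<t_2,
\end{equation}
where $c,C$ depend on $f$ only through $\delta$. So $\Ob(I)\le Ce^{-c/|I|}$. On the other hand, \eqref{eq:growth} applied to one nonzero mode of $f$ bounds $\|\varphi(t_1)\|$ from below, uniformly in $I$. The lower bound follows from \eqref{eq:obs}.
\end{proof}

\subsection{Systems that do not satisfy Assumption~\ref{hyp:one}}\label{sec:deg}

We first show that, on an interval where $\bar\rho$ is constant, localizing the observation costs only a subexponential factor on each mode.

\begin{lmm}\label{lem:const}
Suppose that $\bar\rho$ is constant on $I=(t_1,t_2)$. Then, for every $\eta>0$,
\[
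\sum_ke^{-\eta\lambda_k}\|\psi_k\|_{L^2(I)}^2\le C_\eta\Ob^2.
\]
\end{lmm}

\begin{proof}
Let $r$ be the value of $\bar\rho$ on $I$. We claim that $r_\lambda(I)\le r$ for every $\lambda$. Recall that $r_\lambda(I')$ is the rank of the Gramian on $I'$, whose entries are analytic in $\lambda$.

Given $t_0\in I$, choose $\lambda_0$ with $\rho(\lambda_0,t_0)=r$. By lower semicontinuity, $\rho=r$ on a product $V\times I_0$ of open intervals containing $(\lambda_0,t_0)$, with $I_0\subset I$. By Lemma~\ref{lem:rank}(ii), $r_\lambda(I_0)=r$ for $\lambda\in V$. The minors of order $r+1$ of the Gramian on $I_0$ thus vanish identically, and $r_\lambda(I_0)\le r$ for all $\lambda$.

By Lemma~\ref{lem:rank}(i), for $\lambda$ outside a countable set we have $\rho(\lambda,t)=r$ at every rational $t\in I$. For such $\lambda$, \eqref{eq:deriv} gives $r_\lambda(I')\ge r$ for every interval $I'\subset I$. Hence $\U_\lambda(I')=\U_\lambda(I_0)$ whenever $I'\subset I_0$. In particular, two overlapping intervals of the form $I_0$ have the same space $\U_\lambda$. By connectedness, $r_\lambda(I)=r$ for these $\lambda$. The claim follows by continuity of the minors of order $r+1$.

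Now let $\delta>0$ be small. Lemma~\ref{lem:rank}(iii) gives a regular interval $J=[a,b]\subset(t_2-\delta,t_2)$ with $r_{\lambda_k}(J)=r$ for $k\ge k_0$. For these $k$, the claim shows that the inclusion $\U_{\lambda_k}(I)\subset\U_{\lambda_k}(J)$ is an equality. We use \eqref{eq:deriv}, followed by \eqref{eq:diss} if $t\le a$ and by \eqref{eq:growth} if $t>a$:
\[
|\psi_k(t)|\le C[\varphi_k]_J(t)\le Ce^{C\delta\lambda_k}[\varphi_k]_J(a),\qquad t\in I,\ k\ge k_0.
\]
Here $C$ does not depend on $\delta$, so we may take $2C\delta\le\eta$. Lemma~\ref{lem:loc}(i) then bounds the terms with $k\ge k_0$, and Lemma~\ref{lem:loc}(ii) bounds the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tau}]
If $\tau<0$, then $\kappa_k^2\le Ce^{-\eta\lambda_k}$ for some $\eta>0$. Applying Lemma~\ref{lem:const} on each of the finitely many intervals where $\bar\rho$ is constant, we get
\[
\|\varphi(0)\|^2\le\sum_k\kappa_k^2\|\psi_k\|_{L^2(0,T)}^2\le C\Ob^2.
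\]
Conversely, testing \eqref{eq:obs} on single modes gives $\kappa_k\le\mathcal C([0,T])$. So null controllability implies $\tau\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
For the system \eqref{eq:model}, set $c_\lambda(t)=\int_t^3\gamma(s)e^{-\lambda s}\,ds$. The elements of $\mathcal Z_\lambda$ are parametrized by $(\mu,\nu)\in\R^2$:
\begin{equation}\label{eq:explicit}
z(t)=\Big(e^{2\lambda t}\big(\mu+\nu c_\lambda(t)\big),\ \nu e^{\lambda t}\Big),\qquad
B^*z(t)=\beta(t)e^{2\lambda t}\big(\mu+\nu c_\lambda(t)\big).
\end{equation}

\emph{Proof of (i).} Fix $\sigma\in(0,1)$. Let $\gamma$ be positive on $(1,2)$, let $\beta$ be positive on $(0,\sigma)\cup(2,3)$, and let both be smooth and vanish elsewhere. Put
\[
w_0=c_\lambda(0),\qquad w_1=\|\beta e^{2\lambda t}\|_{L^2(0,\sigma)},\qquad w_2=\|\beta e^{2\lambda t}\|_{L^2(2,3)}.
\]
Then $z(0)=(\mu+\nu w_0,\nu)$ and $\|B^*z\|_{L^2}^2=w_1^2(\mu+\nu w_0)^2+w_2^2\mu^2$. Every mode is therefore controllable, and its cost is comparable to
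\[
\max\Big(\frac1{w_1},\frac1{w_0w_1},\frac1{w_0w_2}\Big).
\]
As $\lambda\to\infty$, the quantities $\lambda^{-1}\log w_i$ for $i=0,1,2$ tend to $-1$, $2\sigma$ and $6$. Hence $\tau=1-2\sigma$. Moreover, $\bar\rho=1$ on $(0,\sigma)\cup(2,3)$ and $\bar\rho=0$ on $(\sigma,2)$. By Theorem~\ref{th:tau}, the system is not null-controllable if $\sigma<1/2$, which proves (i). It is null-controllable if $\sigma>1/2$, so Assumption~\ref{hyp:one} is not necessary for null controllability.

\emph{Proof of (ii).} Here $\lambda_k=k^2$. We arrange that a long block of modes can be separated by the control only during one short pulse.

\emph{Step 1: smooth biorthogonal families.} By Fattorini and Russell \cite{FR}, for each $v>0$ there are $p_k\in L^2(0,v)$ such that
\[
\int_0^vp_k(s)e^{-i^2s}\,ds=\delta_{ik}\quad(i,k\ge1),\qquad \|p_k\|_{L^2}\le C_ve^{k^2/12}.
\]
Given an open interval $I\subset(1,5/4)$, choose $[u,u+2v]\subset I$ and a nonnegative $\chi\in C_c^\infty(u,u+v)$ of integral one. Define $q_k^I$ to be $p_k*\chi$ divided by $\int\chi(s)e^{-k^2s}ds$, a number that is at least $e^{-5k^2/4}$. Then $q_k^I\in C_c^\infty(I)$ and
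\[
\int q_k^I(s)e^{-i^2s}\,ds=\delta_{ik},\qquad \|q_k^I\|_{C^r}\le C_{I,r}\,e^{4k^2/3}.
\]

\emph{Step 2: the coefficients.} Take pairwise disjoint open intervals $I_j\subset(1,5/4)$, $j\ge1$. Split each of them into three consecutive open intervals $I_j^-,I_j^0,I_j^+$. Put $\vartheta_k=e^{-3k^2/2}$. For integers $1=k_1<k_2<\cdots$, to be chosen, let
\[
\gamma_j=\sum_{k_j\le k<k_{j+1}}\vartheta_k\big(q_k^{I_j^+}-q_k^{I_j^-}\big).
\]
Then $\|\gamma_j\|_{C^j}\le C_j\sum_{k\ge k_j}e^{-k^2/6}$, whatever the value of $k_{j+1}$.

Fix nonzero functions $\beta_0\in C_c^\infty(2,3)$, $\beta_1\in C_c^\infty(I_1^0)$ and $\chi_0\in C_c^\infty(0,1)$. For $j\ge2$, choose $k_j\ge k_{j-1}^3$ so large that the following hold:
\begin{itemize}
\item $\|\gamma_j\|_{C^j}\le2^{-j}$;
\item $I_j^0$ contains an interval $(s_j,s_j+\ell_j)$ with $\ell_j=k_j^{-3}$;
\item $\beta_j(t):=e^{-k_j}\chi_0((t-s_j)/\ell_j)$ satisfies $\|\beta_j\|_{C^j}\le2^{-j}$.
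\end{itemize}
The functions $\gamma=\sum_{j\ge1}\gamma_j$ and $\beta=\sum_{j\ge0}\beta_j$ are smooth. Each $\gamma_j$ has zero integral against every $e^{-k^2s}$. Consequently, for $k_j\le k<k_{j+1}$,
\begin{equation}\label{eq:ck}
c_{k^2}=\vartheta_k\ \text{ on }I_j^0,\qquad
c_{k^2}=0\ \text{ on }\{0\}\cup[2,3]\cup\bigcup_{i\ne j}I_i^0.
\end{equation}

\emph{Step 3: the modal costs.} Let $k_j\le k<k_{j+1}$. Then $\|\beta_j\|_{L^2}\ge ce^{-3k}$. By \eqref{eq:explicit} and \eqref{eq:ck}, we have $z(0)=(\mu,\nu)$ and
\[
|\mu|\le Ce^{-4k^2}\|B^*z\|_{L^2},\qquad |\mu+\nu\vartheta_k|\le Ce^{3k-2k^2}\|B^*z\|_{L^2}.
\]
So $\kappa_k\le Ce^{3k-k^2/2}$ and $\tau\le-1/2$. Since the $\kappa_k$ are bounded, Parseval's identity gives \eqref{eq:obs} on $[0,3]$ when $\omega_1=\Omega$.

\emph{Step 4: failure of localized observability.} Suppose that $\omega_1$ is not dense, and let $\omega'\subset\Omega$ be an open interval at positive distance from it. Fix $j\ge2$. By \eqref{eq:LR}, the symmetric map $v\mapsto\Pi_{k_j}(\mathbf 1_{\omega'}v)$ on the range of $\Pi_{k_j}$ has an inverse of norm at most $Ce^{Ck_j}$. So there is $f=\sum_kf_ke_k$, supported in $\overline{\omega'}$, with
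\[
\Pi_{k_j}f=e_{k_j},\qquad \|f\|\le Ce^{Ck_j}.
\]
Put $t^*=s_j+2\ell_j\le3/2$. Let $\varphi$ be the adjoint solution whose $k$-th mode has parameters $\mu=0$ and $\nu=f_ke^{-2k^2t^*}/\vartheta_k$ for $k_j\le k<k_{j+1}$, and whose other modes vanish. Since $f_{k_j}=1$,
\[
\|\varphi(0)\|\ge e^{-3k_j^2}.
\]
By \eqref{eq:explicit} and \eqref{eq:ck},
\[
\psi(t)=\beta_j(t)\sum_{k<k_{j+1}}f_ke^{-2k^2(t^*-t)}e_k.
\]
On the support of $\beta_j$ we have $\ell_j\le t^*-t\le2\ell_j$. There, the sum differs from $e^{2(t^*-t)\Delta}f$ by a function of norm at most $e^{-2\ell_jk_{j+1}^2}\|f\|\le e^{-2k_j^3}\|f\|$. Also, \eqref{eq:gauss} for the scalar heat equation gives
\[
\|e^{2(t^*-t)\Delta}f\|_{L^2(\omega_1)}\le Ce^{-ck_j^3}\|f\|.
\]
Hence $\Ob\le Ce^{Ck_j-ck_j^3}$. The ratio $\Ob/\|\varphi(0)\|$ tends to zero as $j\to\infty$, so the system is not null-controllable.
\end{proof}

\end{document}
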